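\documentclass{llncs}
\usepackage{fullpage,amsmath,amssymb,enumerate}

\newtheorem{obs}{Observation}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\conv}{\operatorname{conv}}

\title{Optimal Highway Hulls for Lines and Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
Travel along a highway $H$ is faster than travel elsewhere in the plane, and $H$ may be joined or left anywhere. The \emph{highway hull} of a set $S$ of $n$ points is the smallest closed set that contains $S$ and all quickest paths between its own points. When $H$ is a line, Aloupis et al.\ computed the Euclidean highway hull in $O(n\log^2 n)$ time, and Dai, Kao and Lee improved this to $O(n\log n)$.

\hspace{5mm}
We compute it in $O(n)$ time once the points are sorted along $H$. This holds for every speed, and extends to the $L_p$ metrics with $1<p<\infty$. We then give an optimal $O(n\log n)$ time algorithm for a highway that is a \emph{line segment}, a case left open by Aloupis et al. Finally, we show that unsorted inputs require $\Omega(n\log n)$ time even if the hull is a quadrilateral determined by four of the points. Hence there is neither an output-sensitive nor an instance-optimal algorithm.
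\end{abstract}

\section{Introduction}

Convexity is defined through shortest paths, so it changes when the plane is given a fast road. In the model of Hurtado, Palop and Sacrist\'an~\cite{HPS99}, one moves at speed $v>1$ on a \emph{highway} $H$ and at unit speed elsewhere, and a shortest path is one of minimum duration. Closing a point set $S$ under shortest paths yields its \emph{highway hull} $\HH(S)$. It consists of convex pieces strung along $H$, and thus groups the points into clusters~\cite{P03}.

The difficulty in finding the clusters is that merges cascade. When two clusters merge, the new edge between them may be within walking range of a third cluster although none of their input points is. The fastest known algorithms spend one data structure query on each new edge, at a cost of $O(\log^2 n)$ in~\cite{ACC10} and $O(\log n)$ in~\cite{DKL16}. Their bounds therefore do not improve on sorted input. They also need the highway to be unbounded, and Aloupis et al.~\cite{ACC10} asked what happens if it is a segment.

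We first show that everything but the sorting can be done in linear time (Theorem~\ref{thm:line}). The algorithm alternates between short local scans and global batches of queries. An edge produced by a batch hides so many former vertices that the batches shrink geometrically. Next we compute the hull for a highway segment in $O(n\log n)$ time, for any speed and any position of the points (Theorem~\ref{thm:segment}). The key is that the ends of the highway restart the cascade only once. Finally we ask whether sorting can be avoided when the hull is simple, as it can for ordinary convex hulls~\cite{KS86,ABC17}. The answer is no (Theorem~\ref{thm:lower}).

\subsection{Related Work}

Palop~\cite{P03} described the hull and constructed it in $O(n^2)$ time. Yu and Lee~\cite{YL07} proposed an incremental algorithm. Aloupis et al.~\cite{ACC10} showed that it overlooks merges caused by edges, and obtained $O(n\log^2 n)$ time and $O(n\log n)$ space. They also treated the $L_1$ metric, where linear time suffices on sorted input. The best previous bound is that of Dai, Kao and Lee~\cite{DKL16}: $O(n\log n)$ time for a line in every $L_p$ metric, with a matching worst-case lower bound for unsorted input. Chen and Chen~\cite{CC21} considered two orthogonal lines, in $L_1$ and, for infinite speed, in $L_2$. We know of no earlier algorithm for a highway of finite length.

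We use two ideas from these papers. Cutting off the boundary of a walking region where it first meets an earlier one comes from~\cite{YL07,ACC10}; Lemma~\ref{lem:sweep} is a block version of that method. Reducing the test of an edge to a search for points above a segment comes from~\cite{DKL16}, and is the basis of Lemma~\ref{lem:query}.

A similar cascade arises when polygons with overlapping convex hulls are merged repeatedly. Dahlhaus, Har-Peled and Hu~\cite{DHH19} resolve it in $O(n\log^2 n)$ time for disjoint polygons, also by keeping a collection of untested edges.

\section{The Hull for an Unbounded Highway}
\label{sec:line}

\subsection{Model}

Let $H$ be the $x$-axis, whose points we identify with their abscissae. Let $v\in(1,\infty]$, and write $s$, $c$, $t$ for the sine, cosine and tangent of $\arcsin(1/v)$. All paths are simple. We use a real RAM that computes and compares roots of constant-degree polynomials in constant time.

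A set is \emph{$H$-convex} if it contains all shortest paths between its points, and $\HH(S)$ is the smallest closed $H$-convex set containing $S$. Keeping all paths in case of a tie is the convention of~\cite{DKL16}. Without the word ``closed'', some boundary edges could be missing~\cite{ACC10}. Like the merging procedures of both papers, we treat all edges as present.

The \emph{feet} of $p=(x_p,y_p)$ are the points $p^\pm=x_p\pm t|y_p|$ of $H$, and its \emph{shadow} is $\sigma(p)=[p^-,p^+]$. If the shadows of $p$ and $q$ meet, the segment $pq$ is their only shortest path. If $p^+<q^-$, then by Snell's law the only other candidate is the \emph{drive} through $p^+$ and $q^-$, of duration $s(x_q-x_p)+c(|y_p|+|y_q|)$. The pair, and also the segment, is \emph{walkable} if the shortest paths take time $|pq|$. Subsegments of a walkable segment are walkable, and a point of $H$ is walkable with $p$ only if it lies in $\sigma(p)$.

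\begin{obs}\label{obs:cross}
If a walkable segment $pq$ meets $H$ at $z$, then $z\in\sigma(p)\cap\sigma(q)$.
\end{obs}

A point is \emph{upper} if $y>0$. Whatever we say about upper points applies to lower points as well. For upper $p,q$, put $\Delta=|x_q-x_p|$ and $Y=y_p+y_q$. Then $|pq|^2-(s\Delta+cY)^2=(c\Delta-sY)^2-4y_py_q$. Hence the pair is walkable if and only if $\Delta\le g(y_p,y_q)$, where
$$g(y,y')=t(y+y')+\frac2c\sqrt{yy'},$$
and the drive is a shortest path if and only if $\Delta\ge g(y_p,y_q)$. We rely on three properties:
\begin{enumerate}[(G1)]
\item $g$ is symmetric, concave and positively homogeneous.
\item $g(y+\delta,y')\ge g(y,y')+t\delta$ for $\delta\ge0$.
\item If $y\ge y'$, then $g(y,z)-g(y',z)$ is nondecreasing in $z$.
\end{enumerate}

\subsection{Observations}

\begin{lemma}\label{lem:convex}
Let $R$ be closed and $H$-convex. If $R$ misses $H$, it is convex. In any case, every connected component of $R\cap\{y>0\}$ is convex.
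\end{lemma}
\begin{proof}
Near a point off $H$ all pairs are walkable, so $R$ is locally convex there. By the Tietze--Nakajima theorem~\cite{V64}, a closed, connected, locally convex set is convex. This gives the first claim. Two points in one component of $R\cap\{y>0\}$ are joined by a path in $R\cap\{y\ge\varepsilon\}$ for some $\varepsilon>0$. Apply the theorem to the component of this closed set that contains the path.
\qed\end{proof}

Order the upper input points by abscissa. A \emph{partition} cuts this sequence into runs, called \emph{parts}. Two parts $X,Y$ \emph{interact} if some point of $\conv X$ is walkable with some point of $\conv Y$. A partition is \emph{stable} if no two parts interact.

Starting from any partition, repeatedly merge two interacting parts, together with all parts between them. A stable partition that is coarser than the current one is also coarser than the next. So the process ends, regardless of the order, with the finest stable partition coarser than the initial one. We call it the \emph{stabilization}. The \emph{clusters} are the parts obtained by starting from singletons. Since upper points of equal abscissa are walkable, Lemma~\ref{lem:convex} gives the following.

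\begin{obs}\label{obs:valid}
If every part lies in a single component of $\HH(S)\cap\{y>0\}$, then the same is true after stabilization.
\end{obs}

Define
\begin{equation}\label{eq:lr}
l=\min\big(\{p^+:p\in S\}\cup(\conv S\cap\{y=0\})\big),\qquad
r=\max\big(\{p^-:p\in S\}\cup(\conv S\cap\{y=0\})\big),
\end{equation}
and let $I=[l,r]$. The \emph{base} of a cluster $C$ is the smallest interval containing $\sigma(p)\cap I$ for all $p\in C$. Its \emph{body} $K_C$ is the convex hull of $C$ and its base. The next lemma makes the description in~\cite{P03} precise for points on both sides of $H$.

\begin{lemma}\label{lem:shape}
If $S$ lies strictly on one side of $H$ and no shortest path between input points is a drive, then $\HH(S)=\conv S$. Otherwise $\HH(S)$ is the union $R^*$ of $I$ and the bodies of the upper and lower clusters.
\end{lemma}
\begin{proof}
In the first case $x_q-x_p<g(|y_p|,|y_q|)$ for all $p,q\in S$. By concavity this extends to $\conv S$, where all shortest paths are therefore segments. In the second case $R=\HH(S)$ meets $H$, and $l\le r$.

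We check that $R^*$ is $H$-convex. On each side of $H$ the feet are affine functions of the point. Hence every $z\in R^*$ has $z^+\ge l$ and $z^-\le r$, and $R^*$ contains the triangle spanned by $z$ and $\sigma(z)\cap I$. Thus $R^*$ contains all drives between its points. A walkable segment that meets $H$ does so in $\conv(S\cup I)\cap H=I$, so by Observation~\ref{obs:cross} it is covered by two such triangles.

Now let $p\in K_C$ and $q\in K_{C'}$ be upper and walkable. Write $p$ as a convex combination of points of $C$ and their feet, and replace each foot by the point it belongs to. This raises $p$ by some $\delta$ and moves it sideways by at most $t\delta$, so by (G2) it stays walkable with $q$. Treating $q$ likewise shows that $C$ and $C'$ interact. Hence $C=C'$ and $pq\subseteq K_C$.

So $R\subseteq R^*$, and $R$ has a point $z\in I$. If $l=p^+$ for some $p\in S$, the shortest path from $p$ to $z$ visits $l$. Otherwise $l$ lies on a segment between an upper and a lower input point $p,q$ with $p^+,q^+>l$. Then $l\in\sigma(p)\cap\sigma(q)$, so this segment is in $R$. Thus $l\in R$, similarly $r\in R$, and $I\subseteq R$. Each $p\in C$ is walkable with all of $\sigma(p)\cap I$. The closure of the component containing $C$ therefore contains the base, and by convexity the body.
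\qed\end{proof}

On sorted input, $I$ and the bodies are found in linear time by Graham's scan, once the clusters are known. To recognize the first case, say for upper points, we maximize $x_q-x_p-g(y_p,y_q)$. By (G2) we may assume that $p$ is lower than all its predecessors and $q$ is lower than all its successors. Both lists of candidates are sorted by height, so by (G3) the values form a Monge matrix. Its maximum is found in $O(n)$ time~\cite{AKMSW87}.

\subsection{Algorithm: Preliminary Lemmas}

It remains to stabilize a partition. We allow an arbitrary initial partition, since Section~\ref{sec:segment} needs this. Among points of equal abscissa we keep only the highest, which by (G2) does not affect any interaction. Let the points be $p_1,\dots,p_n$. Between consecutive points is a \emph{gap}, which is \emph{closed} if they are in the same part and \emph{open} otherwise.

We first close every gap that separates a walkable pair of input points, and call the resulting parts \emph{seeds}. The seeds stay fixed, and all later parts are unions of seeds.

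The \emph{edges} and \emph{vertices} of a part are those of its upper convex hull. Let $f=uw$ be a descending edge, with right endpoint $w$. A \emph{hit} of $f$ is an input point to the right of the seed of $w$ that is walkable with some point of $f$. Hits of ascending edges are defined symmetrically and lie to the left. Horizontal edges have no hits. We state everything for descending edges.

\begin{lemma}\label{lem:hit}
Let $b$ be a hit of $f=uw$, and let $a\in f$ be walkable with $b$. Every input point $z$ with $x_w\le x_z<x_b$ either lies strictly below $ab$, or is a hit of $f$ in the seed of $b$. In particular $w$ is strictly below $ab$, so $f$ is not an edge of any part containing $b$.
\end{lemma}
\begin{proof}
Suppose $z$ is on or above $ab$. The point of $ab$ with the same abscissa is walkable with $a$ and $b$, and by (G2) so is $z$. Thus $z$ is in the seed of $b$, and it is a hit.
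\qed\end{proof}

\begin{lemma}\label{lem:witness}
If two unions of seeds $X$ and $Y$ are interacting parts, then a vertex of one is a hit of an edge of the other.
\end{lemma}
\begin{proof}
Let $X$ be left of $Y$. By (G2) there is a walkable pair $a,b$ on their upper hulls. Suppose neither is a vertex. If one is on a horizontal edge, slide it toward the other until it is a vertex. Otherwise slide both along their edges so that $y_a$ and $y_b$ are multiplied by a common factor. By homogeneity, $x_b-x_a-g(y_a,y_b)$ is affine in this factor. We move in a direction in which it does not increase, until a vertex is reached.

So assume by symmetry that $b$ is a vertex. No vertex of $X$ is walkable with $b$, as they are in different seeds. Hence $a$ is inside an edge. This edge descends, since otherwise its right endpoint would be walkable with $b$ by (G2).
\qed\end{proof}

\subsection{Algorithm Outline}

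The vertices of the current parts are called \emph{live}, and are kept in one doubly linked list. Closing a gap joins two upper hulls: we walk outward from the gap and delete vertices until the chain is strictly concave. Deleted points never return, so all these walks take $O(n)$ time in total.

Some edges are \emph{pending}, and we maintain the invariant that every edge with a hit is pending. Initially the parts are the seeds and all non-horizontal edges are pending. By Lemma~\ref{lem:witness}, the partition is stable when no pending edge remains. Round $i=0,1,\dots$ has two phases.

\begin{enumerate}
\item \emph{Scan.} For each pending edge $f=uw$ that still exists, examine the next $2^i$ live points after $w$, or as many as there are. If one of them is a hit, stop there and close the open gaps that were passed. By Lemma~\ref{lem:hit}, this deletes $w$ and all points passed, and a single new edge spans all these gaps. Unless it is horizontal, the new edge becomes pending and is scanned at once. If no hit is found, the scan \emph{fails} and $f$ stays pending.

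\item \emph{Batch.} Find all gaps that lie between a pending edge and one of its hits, and then close them. By Lemma~\ref{lem:hit}, a pending edge that survives has no hit. So only the new non-horizontal edges are pending in the next round.
\end{enumerate}

Both phases only perform merges of the stabilization process. Let $k_i$ be the number of pending edges at the start of round $i$, and let $d_i$ be the number of points deleted during that round.

\begin{lemma}\label{lem:pay}
$k_{i+1}\le d_i/2^i$.
\end{lemma}
\begin{proof}
Let $h$ be a new edge after the batch of round $i$. It spans a gap $\gamma$ closed by the batch. So before the batch there were interacting parts $X,Y$ on opposite sides of $\gamma$, and these are now merged. By Lemma~\ref{lem:witness} and symmetry, some vertex $b$ of the right part $Y$ was a hit of an edge $f=uw$ of $X$.

By the invariant $f$ was pending, so its scan failed in this round. As $b$ was live, that scan examined $2^i$ points, all before $b$ and none of them a hit. By Lemma~\ref{lem:hit}, these points are now deleted, and so are all points from $w$ up to, but excluding, the seed of $b$. The gap $\gamma$ lies between $w$ and that seed. Hence $h$ starts to the left of $w$ and ends to the right of the examined points. Thus every new edge has its own $2^i$ points below it that were deleted in round $i$.
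\qed\end{proof}

Since $k_0\le n$ and $\sum d_i\le n$, we obtain
\begin{equation}\label{eq:sum}
\sum_i 2^ik_i\le 3n .
\end{equation}
A successful scan is paid for by the points it deletes. It uses up one pending edge and creates at most one, so at most $k_i$ scans fail in round $i$. By~(\ref{eq:sum}), all scans together take $O(n)$ time.

\subsection{Batched Queries}

One sweep computes both the seeds and the batches. Its input is a left-to-right sequence $f_1,\dots,f_k$ of input points or segments between input points, which overlap in abscissa only at shared endpoints. Let $w_j$ be the right end of $f_j$. Each $f_j$ has a \emph{start}, which is an input point to the right of $w_j$, and the starts are in nondecreasing order. Define the nondecreasing function
$$\rho_j(y)=\max_{a\in f_j}\big(x_a+g(y_a,y)\big).$$
We say that $f_j$ \emph{catches} an input point $b$ if $b$ is at or after its start and $x_b\le\rho_j(y_b)$. The inequality says that $b$ is walkable with a point of $f_j$.

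\begin{lemma}\label{lem:expiry}
In $O(k)$ time one can compute numbers $\xi_j\le\infty$ such that, for every $b$ at or after the start of $f_j$:
\begin{enumerate}[(a)]
\item if $x_b\le\xi_j$ and some $f_i$ with $i<j$ catches $b$, then $f_j$ catches $b$;
\item if $x_b>\xi_j$ and $f_j$ catches $b$, then some $f_i$ with $i<j$ catches $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $i<j$ and $\rho_i(y)\ge\rho_j(y)$, with $a\in f_i$ attaining $\rho_i(y)$. Every $a'\in f_j$ satisfies $x_a+g(y_a,y)\ge x_{a'}+g(y_{a'},y)$. Since $a'=a$ or $x_{a'}>x_a$, this forces $y_a\ge y_{a'}$. By (G3) the inequality persists as $y$ grows. So there is a threshold $\eta_{ij}\in[0,\infty]$, computable in constant time, such that $\rho_i(y)\ge\rho_j(y)$ exactly when $y\ge\eta_{ij}$.

Put $\eta_j=\min_{i<j}\eta_{ij}$ and $\xi_j=\rho_j(\eta_j)$, with $\xi_j=\infty$ if $\eta_j=\infty$. For (a), either $y_b<\eta_j$ and $\rho_j(y_b)>\rho_i(y_b)\ge x_b$, or $\rho_j(y_b)\ge\xi_j\ge x_b$. For (b), $\rho_j(y_b)>\rho_j(\eta_j)$ gives $y_b>\eta_j$, so $\rho_i(y_b)\ge\rho_j(y_b)$ for some $i<j$.

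To compute the $\eta_j$, keep the upper envelope of the functions seen so far on a stack, so that at height $y$ it is attained by the topmost index $i$ with $y<\eta_i$. To insert $j$, pop the top $i$ while $\eta_{ij}\ge\eta_i$. Then $\eta_j=\eta_{ij}$ for the remaining top $i$, or $\eta_j=\infty$ if there is none, and $j$ is pushed.
\qed\end{proof}

\begin{lemma}\label{lem:sweep}
Let the points be cut into $m$ blocks of consecutive points, so that every start begins a block. A \emph{query} returns the last point of a given block that a given $f_j$ catches, if there is one. With $O(k+m)$ time and queries, one can find the set of gaps that lie between some $w_j$ and a point caught by $f_j$, as a union of at most $m$ disjoint intervals.
\end{lemma}
\begin{proof}
We keep the started segments in order on a stack, divided into \emph{groups}, each a linked list. The invariant is that all gaps between the right ends of two members of a group have been reported. The blocks $Q$ are processed from left to right as follows.
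\begin{enumerate}
\item Push each segment that starts at $Q$ as a new group.
\item Visit the groups from the top. Query $Q$ with the last member $f_j$ of the current group. If $\xi_j$ is less than the largest abscissa in $Q$, delete $f_j$ and continue with the preceding segment on the stack. Otherwise move to the next group if the query succeeded, and stop if it failed.
\item If some query succeeded, let $f_i$ be the leftmost successful segment and $b$ the rightmost answer. Report the gaps between $w_i$ and $b$. Concatenate the group of $f_i$ with all groups above it.
\end{enumerate}
Every reported gap is of the required kind, and the invariant is preserved. Each query is followed by a deletion, by a stop, or by leaving a group that is then concatenated. This gives the time bound. There is at most one interval per block and their right ends increase, so a stack yields their union.

For completeness, let $f_i$ be the leftmost segment that catches a point $b\in Q$. By Lemma~\ref{lem:expiry}(b) we have $\xi_i\ge x_b$, so $f_i$ was not deleted at an earlier block. By Lemma~\ref{lem:expiry}(a), any $f_j$ with $j>i$ that is queried and not deleted catches $b$. So step~2 reaches the group of $f_i$, and some member of that group answers with $b$ or a later point. By the invariant, all gaps between $w_i$ and $b$ are then reported.
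\qed\end{proof}

To find the seeds in $O(n)$ time, take $f_j=p_j$ with start $p_{j+1}$, and blocks of one point. In a batch, the $f_j$ are the pending descending edges, and the start of $f_j$ is the first point after the seed of $w_j$. An edge then catches exactly its hits.

\begin{lemma}\label{lem:query}
After $O(n)$ preprocessing, a query of a batch on a block of at most $2^i$ points takes $O((i+1)^2)$ time.
\end{lemma}
\begin{proof}
Let the edge $f=uw$ lie on the line $x=x_0-\mu y$, where $\mu>0$, and let $\rho$ be its function. No point of the block is walkable with $u$ or $w$. Consider the concave function $\lambda\mapsto g(\lambda,1)-\mu\lambda$ for $\lambda\ge0$. If it is monotone, then by homogeneity $\rho(y)$ is always attained at an endpoint, and there is no hit.

Otherwise it has a maximum $\nu>0$ at some $\lambda_0>0$. Then $\rho(y)=x_0+\nu y$ for $y\in[y_w/\lambda_0,\,y_u/\lambda_0]$, while $\rho$ is attained at $w$ below this range and at $u$ above it. It follows that a point $b$ of the block is a hit if and only if
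$$x_0+\nu y_w/\lambda_0\le x_b\le x_0+\nu y_u/\lambda_0\quad\mbox{and}\quad x_b\le x_0+\nu y_b .$$
A binary search turns the first condition into a range of indices. The second is a halfplane.

Build a complete binary tree on $p_1,\dots,p_n$. As in~\cite{OvL81}, each node stores the bridge between the upper hulls of its two children. Joining linked hulls bottom-up computes all bridges in $O(n)$ time. The point below a node that is extreme in a given upward direction is found by one descent, guided by the slopes of the bridges. The range is covered by $O(i+1)$ nodes of height at most $i$, which are found bottom-up. We test each against the halfplane. We then descend from the last successful one, with one test per level, to the last hit.
\qed\end{proof}

In round $i$ we cut the points at the multiples of $2^i$ and at the starts. This gives $O(n/2^i+k_i)$ blocks, which is $O(n/2^i)$ by~(\ref{eq:sum}). The pending edges are ordered by distributing them into buckets of $2^i$ consecutive indices and sorting each bucket. We run the sweep once for each direction.

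To close the reported gaps, cut the intervals at the multiples of $2^i$ and cover each piece by $O(i+1)$ tree nodes. From each of these we visit and mark all unmarked descendants, closing the open gaps at the leaves. Marks are permanent, so the visits cost $O(n)$ over all rounds. The remaining cost of round $i$ is $O((i+1)^2n/2^i)$, which sums to $O(n)$.

\begin{lemma}\label{lem:stabilize}
Any partition of $n$ sorted points can be stabilized in $O(n)$ time.
\end{lemma}

\subsection{Other Norms}

Let walking time be measured by a strictly convex norm that is symmetric about $H$, with $\|(1,0)\|=1$. Put $s=1/v$. Let $t$ be the unique minimizer of $\|(x,1)\|-sx$, and let $c$ be the minimum value. Feet, shadows and drives are as before. Let $g(y,y')$ be the largest $\Delta$ with
$$\|(\Delta,y'-y)\|\le s\Delta+c(y+y').$$
The solutions $(\Delta,y,y')$ form a convex cone, which gives (G1). By the triangle inequality $\Delta=t(y+y')$ is a solution, and a strict one if $y,y'>0$. So $g$ separates walks from drives as before, and nearby points off $H$ are walkable. Superadditivity and $g(\delta,0)\ge t\delta$ give (G2). Finally $g(y,z)=z\,g(y/z,1)$, whose slope in $y$ is nondecreasing in $z$ by concavity. This is (G3).

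The proofs above used nothing else. The algorithm needs constant-time routines for $g$, $\lambda_0$ and $\eta_{ij}$. Our model provides them for $L_p$ when $p$ is a fixed rational, and for other norms we assume them.

\begin{theorem}\label{thm:line}
Let $H$ be a line and $1<v\le\infty$. The Euclidean highway hull of $n$ points sorted along $H$ can be computed deterministically in $O(n)$ time and space. Given the routines above, the same holds for every strictly convex norm symmetric about $H$, including $L_p$ for $1<p<\infty$.
\end{theorem}

\section{The Hull for a Highway Segment}
\label{sec:segment}

\subsection{Model}

We return to the Euclidean metric, and let $H$ be the part of the $x$-axis from $A=0$ to $B=L$. A halfline is handled as a segment whose second end lies beyond all feet.

Let $\pi^\pm(p)$ be the point of $H$ nearest to $p^\pm$. The shadow is now $\sigma(p)=[\pi^-(p),\pi^+(p)]$. A path that enters $H$ at $h$ and leaves it at $h'$ takes time $|ph|+s|hh'|+|h'q|$ at best. Minimizing this convex function shows again that the segment is the only shortest path when the shadows meet. If $\pi^+(p)<\pi^-(q)$, the only other candidate is the drive through these two points. Its duration is $\varphi(p)+\psi(q)$, where
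$$\varphi(p)=\min_{h\in H}(|ph|-sh),\qquad \psi(q)=\min_{h\in H}(|qh|+sh)$$
are convex functions. Observation~\ref{obs:cross} and Lemma~\ref{lem:convex} remain true.

The word \emph{walkable} now refers to $H$, but \emph{interact} and \emph{stable} still refer to a highway along the whole axis. A pair that is walkable for the axis is walkable for $H$, so Observation~\ref{obs:valid} remains true. The converse holds when $0\le p^+<q^-\le L$, since the drive is then the same.

At the end $A$ we define two wedges and a set of input points:
$$W_A=\{p:p^+\le0\},\qquad Z_A=\{p:p^-\le0\}\supseteq W_A,\qquad V_A=S\cap W_A .$$
Any two points of $Z_A$ are walkable, as their shadows contain $A$. We have $\varphi(p)=|pA|$ on $W_A$, and $\varphi(p)=c|y_p|-sx_p$ when $0\le p^+\le L$. Every definition and statement about $A$ has a mirror image about $B$, which we use freely.

By Observation~\ref{obs:cross}, a walkable segment $pq$ with $\pi^+(p)<\pi^-(q)$ misses $H$, so it passes either above or below $H$. We write $p\uparrow q$ if it passes above. The side cannot change while the pair moves continuously and keeps these properties.

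An upper part $C$ is \emph{tied to $A$} if it has a point in $Z_A$, or if $a\uparrow b$ for some $a\in V_A$ and $b\in\conv C$. Here $a$ may lie on either side of the axis. A partition is \emph{$H$-stable} if it is stable, no part but the first is tied to $A$, and no part but the last is tied to $B$.

\subsection{Observations}

Let $R=\HH(S)$. We first show that ties force merges.

\begin{lemma}\label{lem:tied}
The upper points of $R\cap Z_A$ lie in one component $U$ of $R\cap\{y>0\}$. If a part lies in one component and is tied to $A$, then it lies in $U$, and so do all upper input points to its left.
\end{lemma}
\begin{proof}
The first claim holds because these points are pairwise walkable. If $a\uparrow b$ with $a\in V_A$, then $ab$ has a point directly above $A$. That point is in $Z_A$, so $b\in U$.

Now let $z$ be an upper input point to the left of the part, and let $e\in U\cap Z_A$. If $x_z\le0$, then $z\in Z_A$. If $x_z\ge x_e$, then the convex set $U$ has a point with the same abscissa as $z$. Otherwise $0<x_z<x_e\le ty_e$, and the shadows of $z$ and $e$ meet. In each case $z\in U$.
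\qed\end{proof}

\begin{lemma}\label{lem:move}
Let $p\uparrow q$.
\begin{enumerate}[(a)]
\item If $p$ lies in a segment or convex polygon contained in $W_A$, then $p'\uparrow q$ for one of its vertices $p'$.
\item The point $p$ is not on the lower boundary ray of $W_A$, which we take to include $A$.
\item If $0\le y_p\le y_{p'}$ and $0\le p^+\le p'^+<\pi^-(q)$, then $p'\uparrow q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $\psi=\psi(q)\ge0$. A point $z\in W_A$ fails to be walkable with $q$ exactly when $|zq|^2-|zA|^2-\psi^2>2\psi|zA|$. The left side is affine in $z$, so these points form a convex set. On a segment, $p$ is therefore joined to an endpoint through points walkable with $q$. For a polygon, use this twice.

(b) A segment that starts on this ray and passes above $A$ continues inside $Z_A$. But $\pi^-(q)>0$, so $q\notin Z_A$.

(c) Move a point $z$ from $p$ to $p'$, first in direction $(-s,c)$ and then horizontally to the right. In the first stage $\varphi(z)$ grows at unit rate. In the second, $|zq|-\varphi(z)$ has derivative $s-(x_q-x_z)/|zq|$, which is negative because $z^+<q^-$. So $|zq|-\varphi(z)$ never increases, and $z$ stays walkable with $q$.
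\qed\end{proof}

Assume for the rest of this subsection that $R$ meets $H$. Assume also that we have an $H$-stable partition on each side, in which every part lies in one component of $R$ minus the axis. We now call these parts the \emph{clusters}.

Let $l$ and $r$ be the points of $H$ nearest to the values in~(\ref{eq:lr}), and let $I=[l,r]$. We have $l\le r$. Indeed, if $\conv S$ misses the axis then it is not $H$-convex, so it contains the endpoints of a drive.

Let $E_A$ consist of $V_A$ and the clusters tied to $A$, of which there is at most one on each side. If $l>0$, put $l'=l$. If $l=0$, let $l'$ be the leftmost axis point of $\conv(E_A\cup\{A\})$. Define $r'$ symmetrically, and let $J=[l',r']$. Bases and bodies are as before, except that the base of a cluster tied to $A$ is extended to $l'$, and that of a cluster tied to $B$ is extended to $r'$. Let $R^*$ be the union of $J$ and all bodies.

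If $l>0$ then $V_A$ is empty, so a cluster tied to $A$ has a point in $Z_A$ and the extension changes nothing. The same holds at $B$. In particular, only the body of a cluster tied to $A$ can meet $Z_A$.

\begin{lemma}\label{lem:apart}
Let $C'$ be an upper cluster that is not tied to $A$, and let $q\in K_{C'}$. Let $p\in R^*$ lie in $W_A$ or in the body of an upper cluster to the left of $C'$. Then $\pi^+(p)<\pi^-(q)$, but $p\uparrow q$ does not hold.
\end{lemma}
\begin{proof}
If $p\notin W_A$, let $C$ be its cluster. Otherwise let $C$ be the upper cluster tied to $A$; if there is none, ignore the cases involving $C$. As $C$ precedes $C'$, it is not tied to $B$. For $a\in C$ and $b\in C'$ we thus have $a^+<L$ and $b^->0$, and $a^+<b^-$ by stability. Hence $\pi^+$ on $W_A\cup K_C$ is less than $\pi^-$ on $K_{C'}\cup W_B$.

Suppose $p\uparrow q$. We move $p$ while preserving this relation. If $p\in W_A$, it lies in $[l',0]$ or in the intersection of $W_A$ with a body. By Lemma~\ref{lem:move}(a) we may take it to be a vertex of that set. So $p$ is in $V_A$, or on a boundary ray of $W_A$, or equal to $l'$. If $p=l'$ is of neither other kind, it lies on a segment between an upper and a lower point of $E_A$. We apply (a) again to the portion of that segment in $W_A$. The lower ray is excluded by (b). So now either $p\in V_A$, or $p\in K_C$ and $p^+\ge0$.

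In the latter case write $p=(1-\theta)p_0+\theta h$, with $p_0\in\conv C$ and $h$ in the base. Let $p_1\in C$ have the rightmost foot, so that $h\le\max(0,p_1^+)$. If $p_1^+<0$, then $p^+\ge0$ forces $p=A$, which (b) excludes. Otherwise (c) lets us replace $p$ by $(1-\theta)p_0+\theta p_1$.

Thus $p\in V_A$, or $p\in\conv C$ with $p^+\ge0$. By the mirror argument we may also assume that $q\in V_B$ with $C'$ tied to $B$, or that $q\in\conv C'$ with $q^-\le L$. At least one of $p,q$ is upper, since $pq$ passes above $H$. Moreover $p\in\conv C$ if $p$ is upper, and $q\in\conv C'$ if $q$ is upper.

If $p\in V_A$ and $q$ is upper, then $C'$ is tied to $A$. If $q\in V_B$ and $p$ is upper, then $C$ is tied to $B$. In the remaining case $0\le p^+<q^-\le L$, so $C$ and $C'$ interact. All three are contradictions.
\qed\end{proof}

\begin{lemma}\label{lem:shape2}
$\HH(S)=R^*$.
\end{lemma}
\begin{proof}
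We check that $R^*$ is $H$-convex. As in Lemma~\ref{lem:shape}, every $z\in R^*$ has $\pi^+(z)\ge l$ and $\pi^-(z)\le r$, and $R^*$ contains the triangle spanned by $z$ and $\sigma(z)\cap I$. This accounts for the drives. Since $\conv(S\cup J)\cap H=I$, it also accounts for the walkable segments that meet $H$. Segments along the axis lie in $J$. By Lemma~\ref{lem:apart}, a walkable pair strictly on one side lies in a single body.

There remains a walkable segment $pq$ that meets the axis in one point $z\notin H$, say $z<0$. We claim that an endpoint off the axis, say an upper point $q$, lies in the body of a cluster tied to $A$. This is clear if $q\in Z_A$. Otherwise $q^->0>z$, which forces $p^+\le z$. Then $p\in W_A$ and $p\uparrow q$, and the claim follows from Lemma~\ref{lem:apart}.

So $z\in\conv(E_A\cup J)$. As $z<0$, we have $l=0$ and $z\in[l',0]$. This interval is in the base of each cluster tied to $A$, so $pq\subseteq R^*$. Hence $R\subseteq R^*$.

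Conversely, $R$ has a point in $I$. As in Lemma~\ref{lem:shape}, it follows that $I\subseteq R$, and that $R$ contains the bodies as they are before the bases are extended. Let $l=0$, and let $z\le0$ be the leftmost axis point of $R$. Then $[z,0]\subseteq R$. Since $z\in Z_A$, it lies in the closure of the component $U$ of Lemma~\ref{lem:tied}, and of its lower counterpart, whenever these exist. By convexity it suffices to prove $z\le l'$.

Suppose $l'<z$. Then $l'$ lies on a segment $ef$, where $e$ and $f$ belong to the upper and lower clusters tied to $A$. If $z<0$, shrink $ef$ toward $z$ until both ends are in $Z_A$. If $z=0$, replace each of $e,f$ that is outside $Z_A$ by a point of its component inside $Z_A$. This turns its direction from $A$ toward the negative axis. Either way we obtain two points of $R\cap Z_A$ whose segment crosses the axis to the left of $z$. They are walkable, which contradicts the choice of $z$.
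\qed\end{proof}

\subsection{Algorithm: Preliminary Lemmas}

The first test plays the role of the useful region of~\cite{ACC10}, and likewise rotates a direction.

\begin{lemma}\label{lem:used}
One can decide in $O(n\log n)$ time whether $\HH(S)$ meets $H$. If it does not, then $\HH(S)=\conv S$.
\end{lemma}
\begin{proof}
Let $P=\conv S$. By Lemma~\ref{lem:convex}, the hull misses $H$ if and only if no shortest path between points of $P$ meets $H$, and in that case it equals $P$. So assume $P\cap H=\emptyset$. For unit vectors $\theta$ with $x_\theta>s$, let
$$G(\theta)=\max_{p\in P}\big(-\langle\theta,p\rangle-\varphi(p)\big)+\max_{q\in P}\big(\langle\theta,q\rangle-\psi(q)\big).$$
If a drive from left to right is a shortest path from $p$ to $q$, then $\theta=(q-p)/|pq|$ is such a vector and $G(\theta)\ge0$. Conversely, let $G(\theta)\ge0$, with maximizers $p,q$, and put $h=\pi^+(p)$ and $h'=\pi^-(q)$. Then
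$$|ph|+s(h'-h)+|h'q|\le\langle\theta,q-p\rangle\le|ph|+x_\theta(h'-h)+|h'q| .$$
So $h'\ge h$, and the path through $h$ and $h'$ takes time at most $|pq|$. It therefore suffices to examine one pair of maximizers for each $\theta$.

Both maxima are attained on the boundary of $P$, because sliding $p$ toward $\pi^+(p)$, or $q$ toward $\pi^-(q)$, does not decrease the objective. Both objectives are concave. So whether a maximum is attained on a given edge depends only on that edge and its two neighbors. This is a semialgebraic condition of constant size, and it holds on $O(1)$ arcs of directions. Sorting the ends of these arcs yields $O(n)$ pairs of edges. For each pair we test in constant time whether a shortest path between the two edges meets $H$.
\qed\end{proof}

\begin{lemma}\label{lem:findtied}
The parts of a stable partition that are tied to $A$ can be found in $O(n\log n)$ time and $O(n)$ space.
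\end{lemma}
\begin{proof}
Points in $Z_A$ are detected directly. It remains to find pairs $a\uparrow b$ with $a\in V_A$ and $b\in\conv C$. By Lemma~\ref{lem:move}(b) we discard the points $a$ on the lower ray. By the mirror image of Lemma~\ref{lem:move}(a), we may assume that $0<b^-\le L$ or that $b$ is an upper point of $V_B$.

Let $0<b^-\le L$. A segment $ab$ that passed below $H$ would cross the axis beyond $B$, forcing $b^->L$. So $a\uparrow b$ if and only if $|ab|\le|aA|+sx_b+cy_b$. This says that $b$ is inside a parabola with focus $a$ and axis direction $(s,c)$. These parabolas are graphs of quadratic functions of the coordinate $b^-$, so two distinct ones meet at most twice. Their envelope has linear size and is computed by merging in $O(n\log n)$ time~\cite{SA95}. By stability, the polygons $\conv C$ have disjoint ranges of $b^-$. One simultaneous scan finds all those that reach the envelope within $0<b^-\le L$.

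Now let $b=B+\varrho\theta$ be an upper point of $V_B$, with $|\theta|=1$. Put $m=|aA|+sL$. Then $|aB|>m$, because $a$ and $B$ are not walkable. The pair $a,b$ is walkable if and only if $|ab|\le m+\varrho$, that is,
$$\frac1\varrho\le F_a(\theta):=\frac{2\,(m-\langle B-a,\theta\rangle)}{|aB|^2-m^2}.$$
Two distinct functions $F_a$ agree in at most two directions. The segment $ab$ passes above $H$ if and only if the polar angle of $A-a$ is less than that of $b-A$, both taken in $[-\pi/2,\pi/2]$.

Sort all points $a$ and $b$ together by these angles, putting the $b$ first in ties, and divide and conquer on this order. Each subproblem returns the upper envelope of its functions $F_a$ and its points $b$ sorted by $\theta$. In linear time we test the points of the second half against the envelope of the first half, and merge the two results. This marks every $b$ with $a\uparrow b$ for some $a$.
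\qed\end{proof}

\subsection{Algorithm Outline}

If the hull misses $H$, we output $\conv S$. Otherwise we sort the points and do the following on each side of the axis.
\begin{enumerate}
\item Stabilize the partition into singletons.
\item Find the parts tied to $A$ and those tied to $B$. Merge the last part tied to $A$ with all parts before it. Merge the first part tied to $B$ with all parts after it.
\item Stabilize again.
\item If the last part is tied to $A$ or the first is tied to $B$, merge all parts.
\end{enumerate}

By Observation~\ref{obs:valid} and Lemma~\ref{lem:tied}, every part always lies in one component of $\HH(S)$ minus the axis. No two parts produced by step~1 interact. So, by induction, every merge in step~3 involves the first or the last part. All other parts are unchanged since step~1, and they are tied to neither end, since they survived step~2. The partition after step~4 is therefore $H$-stable.

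Lemma~\ref{lem:shape2} now gives the hull, and $J$ and the bodies take linear time to construct. The running time follows from Lemmas~\ref{lem:stabilize}, \ref{lem:used} and~\ref{lem:findtied}. It is optimal by Theorem~\ref{thm:lower} below, applied to a segment containing all feet.

\begin{theorem}\label{thm:segment}
Let $H$ be a segment, a halfline or a line, and let $1<v\le\infty$. The Euclidean highway hull of $n$ points can be computed in $\Theta(n\log n)$ worst-case time using $O(n)$ space.
\end{theorem}

\section{Small Hulls}

The ordinary convex hull can be computed in $O(n\log h)$ time, where $h$ is its number of vertices~\cite{KS86}. For highway hulls one might hope for the same bound, or at least for one in terms of the smallest subset of $S$ that has the same hull. We rule out both by letting a single close pair trigger a cascade.

Let $H$ be the $x$-axis. Put $\kappa=2/c\ge2$, $\delta=1/(20n)$ and $\varepsilon=\delta^3/5$. Define
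$$M=(0,1),\qquad q(u)=\big(t(1+u^2)+\kappa u+\varepsilon,\;u^2\big),\qquad N=q(3\delta/2).$$
The points $q(u)$ just fail to be walkable with $M$. For $\mathbf u\in[\delta,5\delta/4]^n$, let $S(\mathbf u)$ consist of $M$, $N$ and $q(u_1),\dots,q(u_n)$.

\begin{lemma}\label{lem:gadget}
If the $u_i$ are pairwise at least $5\delta^2$ apart, then $S(\mathbf u)$ has $n+2$ clusters. If two of them are exactly $\delta^2$ apart, then $\HH(S(\mathbf u))$ is the quadrilateral $MM^+N^-N$, and is also the hull of four of the points.
\end{lemma}
\begin{proof}
For $u<u'$, the points $q(u)$ and $q(u')$ are walkable if and only if $u'-u\le uu'+su^2$. On $[\delta,3\delta/2]$ the right side lies between $\delta^2$ and $4.5\delta^2$. Since $\delta/4\ge5\delta^2$, no pair is walkable in the first case.

Now let $u'-u=\delta^2$. Then $q(u)$ and $q(u')$ are in one cluster. Their midpoint has height $y=(u^2+u'^2)/2$. With $\bar u=(u+u')/2$, its abscissa is $g(1,y)+\varepsilon-\kappa(\sqrt y-\bar u)$. As
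$$\sqrt y-\bar u=\frac{\delta^4/4}{\sqrt y+\bar u}\ge\frac{\delta^3}{10},$$
the midpoint is walkable with $M$. So $M$ joins the cluster, whose convex hull then contains $a=\frac9{16}M+\frac7{16}q(u)$. We have $y_a\ge\frac9{16}$, and
$$x_N-x_a\le t\left(\tfrac9{16}+y_N\right)+\tfrac{17}{16}\kappa\delta+\varepsilon\le t\left(\tfrac9{16}+y_N\right)+\tfrac{18}{16}\kappa\delta\le g(y_a,y_N).$$
So $N$ joins as well, and with it all points in between. The same argument applies to $\{M,q(u),q(u'),N\}$. For both sets $I=[M^+,N^-]$, and every $q(u_i)$ lies in the quadrilateral. Lemma~\ref{lem:shape} completes the proof.
\qed\end{proof}

\begin{theorem}\label{thm:lower}
Fix $1<v\le\infty$. In the algebraic computation tree model, every algorithm for the Euclidean highway hull takes $\Omega(n\log n)$ time on some input whose hull is a quadrilateral and equals the hull of four input points.
\end{theorem}
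\begin{proof}
Suppose an algorithm takes at most $T$ steps on all such inputs of size $n+2$. Given $\mathbf u$, reject it if it is outside $[\delta,5\delta/4]^n$. Otherwise run the algorithm on $S(\mathbf u)$ for $T$ steps, and reject if and only if it stops and reports a quadrilateral.

By Lemma~\ref{lem:gadget}, all $n!$ permutations of $(\delta,\delta+5\delta^2,\dots,\delta+5(n-1)\delta^2)$ are accepted. Along any path in the cube between two of them, some two coordinates exchange their order. At some moment these differ by exactly $\delta^2$, and that input is rejected. So the accepted set has at least $n!$ components.

By Ben-Or's theorem~\cite{B83}, deciding membership in a subset of $\mathbb R^n$ with $k$ components requires depth $\Omega(\log k-n)$. Hence $T+O(n)=\Omega(n\log n)$.
\qed\end{proof}

For any one of these hard inputs there is a correct algorithm that handles all its permutations in $O(n)$ time. It looks for the four known points, checks that the others lie in the known quadrilateral, and otherwise calls a general algorithm. So in this model no algorithm is instance-optimal, even in the order-oblivious sense of Afshani, Barbay and Chan~\cite{ABC17}.

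\section{Discussion}

For a line, the highway hull costs one sort plus linear time, and Theorem~\ref{thm:lower} shows that the cost of sorting remains even for the simplest outputs. For a segment, the Euclidean hull has the same worst-case complexity as for a line.

Our treatment of the segment relies on Euclidean distance near the two ends, and we have not extended it to other norms. Its tests also use angular orders around $A$ and $B$, so we do not know whether linear time is possible when only the order along $H$ is given. The other question of Aloupis et al.~\cite{ACC10}, on general networks of crossing highways, remains open.

\begin{thebibliography}{99}

\bibitem{ABC17}
P.~Afshani, J.~Barbay, and T.~M. Chan.
Instance-optimal geometric algorithms.
\emph{Journal of the ACM}, 64(1), 2017.

\bibitem{AKMSW87}
A.~Aggarwal, M.~M. Klawe, S.~Moran, P.~Shor, and R.~Wilber.
Geometric applications of a matrix-searching algorithm.
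\emph{Algorithmica}, 2:195--208, 1987.

\bibitem{ACC10}
G.~Aloupis, J.~Cardinal, S.~Collette, F.~Hurtado, S.~Langerman, J.~O'Rourke, and B.~Palop.
Highway hull revisited.
\emph{Computational Geometry}, 43(2):115--130, 2010. arXiv:0806.1416.

\bibitem{B83}
M.~Ben-Or.
Lower bounds for algebraic computation trees.
In \emph{Proc.\ 15th ACM Symposium on Theory of Computing}, pages 80--86, 1983.

\bibitem{CC21}
J.-Y. Chen and P.-H. Chen.
Optimal construction for time-convex hull with two orthogonal highways in the $L_1$-metric.
arXiv:2106.15885, 2021.

\bibitem{DHH19}
E.~Dahlhaus, S.~Har-Peled, and A.~L. Hu.
Covering polygons by min-area convex polygons.
arXiv:1912.03429, 2019.

\bibitem{DKL16}
B.-S. Dai, M.-J. Kao, and D.~T. Lee.
Optimal time-convex hull for a straight-line highway in $L_p$-metrics.
\emph{Computational Geometry}, 53, 2016. Preliminary version: arXiv:1304.7833.

\bibitem{HPS99}
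F.~Hurtado, B.~Palop, and V.~Sacrist\'an.
Diagramas de Voronoi con distancias temporales.
In \emph{Actas de los VIII Encuentros de Geometr\'{\i}a Computacional}, pages 279--288, 1999.

\bibitem{KS86}
D.~G. Kirkpatrick and R.~Seidel.
The ultimate planar convex hull algorithm?
\emph{SIAM Journal on Computing}, 15(1):287--299, 1986.

\bibitem{OvL81}
M.~H. Overmars and J.~van Leeuwen.
Maintenance of configurations in the plane.
\emph{Journal of Computer and System Sciences}, 23(2):166--204, 1981.

\bibitem{P03}
B.~Palop.
\emph{Algorithmic Problems on Proximity and Location under Metric Constraints}.
PhD thesis, Universitat Polit\`ecnica de Catalunya, 2003.

\bibitem{SA95}
M.~Sharir and P.~K. Agarwal.
\emph{Davenport--Schinzel Sequences and Their Geometric Applications}.
Cambridge University Press, 1995.

\bibitem{V64}
F.~A. Valentine.
\emph{Convex Sets}.
McGraw-Hill, 1964.

\bibitem{YL07}
T.-K. Yu and D.~T. Lee.
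Time convex hull with a highway.
In \emph{Proc.\ 4th International Symposium on Voronoi Diagrams in Science and Engineering}, 2007.

\end{thebibliography}

\end{document}
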